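\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,booktabs}
\usepackage[text={6.5in,8.5in},centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Quo}{\operatorname{Quo}}
\newcommand{\rl}[1]{\mathrel{#1}}

\begin{document}

\title{Convexity of congruence classes and the modular law for quasiorders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gyenizse and Mar\'oti proved that a locally finite variety is congruence modular, or congruence distributive, exactly when its lattices of compatible quasiorders have the same property. We show that both statements fail without local finiteness: there is a $4$-distributive variety with a $5$-ary near-unanimity term whose quasiorder lattices are not all modular. Neither number can be lowered. We then identify the missing condition. A variety is quasiorder modular (distributive) if and only if it is congruence modular (distributive) and the congruence classes of its ordered algebras are convex. We also show that every congruence modular variety satisfies a non-trivial quasiorder identity, which bounds the number of steps in an alternating closure process. This number is unbounded among varieties with a near-unanimity term. The main tool is that, in a congruence modular variety, transitive closure preserves finite intersections of reflexive compatible relations.
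\end{abstract}

\maketitle

\section{Introduction}

The congruences of an algebra $A$ form a sublattice of the lattice $\Quo A$ of its \emph{quasiorders}, that is, its compatible preorders. A variety is \emph{quasiorder modular}, or \emph{quasiorder distributive}, if $\Quo A$ has this property for each of its members. Gyenizse and Mar\'oti \cite{GM18} proved that, for locally finite varieties,
\begin{equation}\label{EqGM}
\begin{aligned}
\text{congruence modular}&=\text{quasiorder modular},\\
\text{congruence distributive}&=\text{quasiorder distributive};
\end{aligned}
\end{equation}
see also \cite{Gye20}. Is local finiteness needed? Their work leaves this problem open, and to our knowledge it has remained so. For arbitrary varieties, quasiorder distributivity is known to follow from a majority term (see \cite{CL83}), and more generally from $3$-distributivity, by a relation identity of Lipparini \cite{Lip19}. Lipparini \cite{Lip18} also posed the closely related problem of whether his characterisation of congruence distributivity by unions of compatible relations survives when the tolerance occurring in it is replaced by such a union.

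We show that both equalities in \eqref{EqGM} fail in general, and that Lipparini's problem has a negative answer as well (Theorem~\ref{ThmExample} and Remark~\ref{RemUnions}). We also determine exactly what must be added to \eqref{EqGM}.

Our notation and our notion of rank are modelled on those of Caviglia, Goswami, Janelidze, Mesiti and Shaumbwa \cite{CGJMS26}. They split Mal'tsev's criterion for a congruence class into two one-sided conditions. These express closure of a subset $I$ under the two directions of a reflexive compatible relation $R$:
\[
RI=\{x\mid xRy\text{ for some }y\in I\},\qquad
IR=\{x\mid yRx\text{ for some }y\in I\}.
\]
They then study the two directions separately, and measure each closure process by its number of steps. With a compatible partial order in the role of $R$, we ask whether a congruence class can be recovered from its two one-sided closures:
\begin{equation}\label{EqConvex}
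RI\cap IR=I.
\end{equation}
This says that $I$ is order-convex. Call a variety \emph{convex} if \eqref{EqConvex} holds for every compatible partial order $R$ and every congruence class $I$ of each of its algebras. Our \emph{convexity theorem} (Theorem~\ref{ThmConvexity}) states that, for arbitrary varieties,
\begin{equation}\label{EqMain}
\begin{aligned}
\text{congruence modular}+\text{convex}&=\text{quasiorder modular},\\
\text{congruence distributive}+\text{convex}&=\text{quasiorder distributive}.
\end{aligned}
\end{equation}
The counterexample is an algebra on the ordered set of rational numbers which has a congruence with two dense classes.

A weaker law survives in every congruence modular variety. We consider a sequence of lattice terms describing an alternating one-sided closure process, and call the stage at which it stabilises the \emph{quasiorder rank}. Rank two means modularity. Every congruence modular variety has finite rank (Theorem~\ref{ThmRank}), and therefore satisfies a non-trivial quasiorder identity. The ranks of varieties with a near-unanimity term are unbounded (Theorem~\ref{ThmUnbounded}). We do not determine whether some single non-trivial identity holds in the quasiorder lattices of all such varieties.

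Section~\ref{SecSemi} develops the relational tools, Section~\ref{SecExamples} constructs the examples, and Section~\ref{SecConvexity} proves \eqref{EqMain}. In Section~\ref{SecSpecial} we show that the parameters of the counterexample are optimal, and that \eqref{EqGM} holds as soon as two-generated algebras are finite. The only substantial external result we use is the existence of directed Gumm and J\'onsson terms \cite{KKMM18}.

\section{Semicongruences in congruence modular varieties}\label{SecSemi}

As in \cite{CGJMS26}, a \emph{semicongruence} is a reflexive compatible binary relation. We write $RS$ for the composite, so that $x\rl{RS}z$ means $xRySz$ for some $y$. The opposite relation is $R^\circ$, and the transitive closure is $R^*$. In $\Quo A$, meets are intersections and $S\vee T=(ST)^*$. Each quasiorder $R$ determines a congruence $\widehat R=R\cap R^\circ$. For a congruence $\eta$, the quasiorders containing $\eta$ form a lattice isomorphic to $\Quo(A/\eta)$. An \emph{ordered algebra} is an algebra with a compatible partial order.

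\subsection{Directed terms}

Kazda, Kozik, McKenzie and Moore \cite[Theorem 1.1]{KKMM18} proved that a variety is congruence modular if and only if, for some $n\geqslant1$, it has \emph{directed Gumm terms} $d_1,\ldots,d_n,p$. These satisfy
\begin{equation}\label{EqGumm}
\begin{gathered}
d_1(x,x,y)=x,\qquad d_i(x,y,x)=x\quad(1\leqslant i\leqslant n),\\
d_i(x,y,y)=d_{i+1}(x,x,y)\quad(1\leqslant i<n),\\
d_n(x,y,y)=p(x,y,y),\qquad p(x,x,y)=y.
\end{gathered}
\end{equation}
They also proved that it is congruence distributive if and only if $p$ can be chosen to be the third projection. In that case $d_1,\ldots,d_n$ are \emph{directed J\'onsson terms}. For the rest of this section, $V$ is a variety with terms satisfying \eqref{EqGumm}, and $A\in V$.

\begin{lemma}\label{LemInterval}
If $R\in\Quo A$ and $aRc$, then $a\rl Rd_i(a,b,c)\rl Rc$ for all $b\in A$ and all $i$. Moreover, $d_n(a,c,c)\rl{\widehat R}c$.
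\end{lemma}

\begin{proof}
We have $a=d_i(a,b,a)\rl Rd_i(a,b,c)\rl Rd_i(c,b,c)=c$. Also $c=p(a,a,c)\rl Rp(a,c,c)=d_n(a,c,c)$.
\end{proof}

\begin{lemma}\label{LemSD}
Let $R,S,T\in\Quo A$, and suppose that $R$ is antisymmetric or that $V$ is congruence distributive. If $R\wedge S=R\wedge T=E$, then $R\wedge(S\vee T)=E$.
\end{lemma}

\begin{proof}
In the second case choose $p$ to be the third projection. In both cases, $d_n(a,c,c)=c$ whenever $aRc$. Let $(a,c)\in R\wedge(S\vee T)$, and take a path $a=b_0,\ldots,b_k=c$ with steps in $S\cup T$. The paths $d_i(a,b_0,c),\ldots,d_i(a,b_k,c)$, for $i=1,\ldots,n$, concatenate to another such path from $a$ to $c$. Each vertex $u$ of the new path satisfies $aRu$.

Suppose $aEu$, and let $u'$ be the next vertex. If $uSu'$, then $aSu'$, and hence $aEu'$. The same applies if $uTu'$. Starting from $aEa$, we obtain $aEc$.
\end{proof}

\subsection{Intersections and transitive closures}

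When $R$ is a tolerance, an inclusion of the following form is due to Lipparini \cite{Lip17}, and the first paragraph of the proof follows his argument. The remainder removes the symmetry assumption. It uses nested substitutions in the last variable, a device which also occurs in \cite{KKMM18,Lip24}.

\begin{theorem}\label{ThmIntersection}
For all semicongruences $R,S$ on $A$,
\[
R\cap S^2\subseteq(R\cap S)^{4n+1}
\qquad\text{and}\qquad
R^*\cap S^*=(R\cap S)^*.
\]
In particular, for all $R,S,T\in\Quo A$,
\begin{equation}\label{EqTwoSteps}
R\wedge(S\vee T)=(R\cap ST)^*.
\end{equation}
\end{theorem}

\begin{proof}
Let $F=F_V(x,y,z)$, and let $\Sigma$ be the subalgebra of $F^2$ generated by
\begin{equation}\label{EqGenerators}
(x,x),\quad(y,y),\quad(z,z),\quad(x,y),\quad(y,z).
\end{equation}
It is a semicongruence. Let $C$ be the set of $t\in F$ satisfying $t(x,y,x)=x$, and put $h(w)=p(w,z,z)$. The steps
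\[
d_i(x,x,z)\rl\Sigma d_i(x,y,z)\rl\Sigma d_i(x,z,z)
\]
form a path of length $2n$ in $C$ from $x$ to $h(x)$. Its image under $h$ is a path in $C$ from $h(x)$ to $h(h(x))$. Finally,
\[
h(h(x))=p\bigl(p(x,z,z),p(y,y,z),z\bigr)\rl\Sigma
p\bigl(p(y,z,z),p(y,z,z),z\bigr)=z.
\]
We therefore have a $\Sigma$-path $x=t_0,\ldots,t_k=z$ in $C$, with $k=4n+1$.

Let $\varepsilon$ be the endomorphism of $F$ fixing $x,y$ and sending $z$ to $y$. For $v\in C$, let $\varphi_v$ be the endomorphism sending $(x,y,z)$ to $(x,\varepsilon(v),v)$. We claim that
\begin{equation}\label{EqParallel}
u\rl\Sigma u',\quad v\rl\Sigma v',\quad v,v'\in C
\quad\Longrightarrow\quad\varphi_v(u)\rl\Sigma\varphi_{v'}(u').
\end{equation}
It suffices to check the generators \eqref{EqGenerators}. Their images under $\varphi_v\times\varphi_{v'}$ are
\[
(x,x),\quad(\varepsilon(v),\varepsilon(v')),\quad(v,v'),\quad
(x,\varepsilon(v')),\quad(\varepsilon(v),v').
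\]
The second and fifth belong to $\Sigma$ because $\varepsilon\times\varepsilon$ and $\varepsilon\times\mathrm{id}$ send the generators into $\Sigma$. The fourth is $(v'(x,y,x),v'(x,y,y))$, which also belongs to $\Sigma$. This proves \eqref{EqParallel}.

Put $w_{k+1}=z$ and, for $j=k,\ldots,0$, define
\[
w_j=\varphi_{w_{j+1}}(t_j)=t_j\bigl(x,\varepsilon(w_{j+1}),w_{j+1}\bigr).
\]
Then $w_k=z$ and $w_0=x$. Downward induction shows that every $w_j$ belongs to $C$ and, by \eqref{EqParallel}, that $w_j\rl\Sigma w_{j+1}$.

Now suppose $aRc$ and $aSbSc$, and put $a_j=w_j(a,b,c)$. Evaluation at $(a,b,c)$ sends $\Sigma$ into $S$, so $a_j\rl Sa_{j+1}$. Also $a=w_{j+1}(a,b,a)\rl Ra_{j+1}$. Writing $b'=w_{j+1}(a,b,b)$, we get
\[
a_j=t_j(a,b',a_{j+1})\rl Rt_j(a_{j+1},b',a_{j+1})=a_{j+1}.
\]
This proves the first inclusion.

Applying it to the semicongruences $S,S^2,S^4,\ldots$ gives $R\cap S^{2^m}\subseteq(R\cap S)^{k^m}$, and hence $R\cap S^*\subseteq(R\cap S)^*$. Using this twice gives
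\[
R^*\cap S^*\subseteq(R^*\cap S)^*\subseteq(R\cap S)^*.
\]
The opposite inclusion is clear. For \eqref{EqTwoSteps}, apply the result to $R$ and $ST$.
\end{proof}

The next lemma says that the modular law always holds on the symmetric part of a quasiorder.

\begin{lemma}\label{LemSymmetric}
If $E,R,S\in\Quo A$ and $R\wedge S\leqslant E\leqslant R$, then $\widehat R\wedge(E\vee S)\leqslant E$.
\end{lemma}

\begin{proof}
By \eqref{EqTwoSteps}, it suffices to prove $aEc$ when $a\rl{\widehat R}c$ and $aEuSc$. Put $u'=p(u,a,a)$. Then
\[
a=p(a,a,a)\rl Eu'\rl Rp(u,u,a)=a,
\]
so $u'\rl{\widehat R}a$. Next, $u'\rl Sp(c,a,a)=d_n(c,a,a)$. The steps
\[
d_i(c,a,a)\rl Ed_i(c,u,a)\rl Sd_i(c,c,a)\qquad(i=n,\ldots,1)
\]
continue this path to $c$. By Lemma~\ref{LemInterval}, applied to $\widehat R$, the whole path lies in one $\widehat R$-class. Its $S$-steps therefore belong to $R\wedge S\leqslant E$.
\end{proof}

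\subsection{The quasiorder rank}

For elements $R,S,T$ of a lattice, define
\begin{equation}\label{EqSequence}
e_1=R\wedge S,\qquad
e_j=\begin{cases}
R\wedge(e_{j-1}\vee T),&j\text{ even},\\
R\wedge(e_{j-1}\vee S),&j\geqslant3\text{ odd}.
\end{cases}
\end{equation}
Sequences of this kind are familiar from the study of meet-semidistributivity; see \cite{KK13}. The sequence is increasing and bounded above by $R\wedge(S\vee T)$. If $e_j=e_{j+1}$ for some $j\geqslant2$, then $e_j$ is fixed by both operations in \eqref{EqSequence}, and the sequence is constant from then on.

The identity $e_2=e_3$ is equivalent to the modular law. Indeed, in a modular lattice both sides equal $(R\wedge S)\vee(R\wedge T)$. Conversely, when $T\leqslant R$ the identity reads $T\vee(R\wedge S)=R\wedge(T\vee S)$.

\begin{definition}
The \emph{quasiorder rank} of a variety is the least $j\geqslant2$ such that the identity $e_j=e_{j+1}$ holds in the quasiorder lattices of all its members. It is $\infty$ if there is no such $j$.
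\end{definition}

\begin{theorem}\label{ThmRank}
A variety with directed Gumm terms $d_1,\ldots,d_n,p$ has quasiorder rank at most $2n$.
\end{theorem}

\begin{proof}
Put $R'=e_{2n+1}$. We have $R'\wedge S\leqslant e_{2n}\leqslant R'\leqslant e_{2n}\vee S$, so Lemma~\ref{LemSymmetric} gives $\widehat{R'}\leqslant e_{2n}$. Since $R'\leqslant S\vee T$, equation \eqref{EqTwoSteps} reduces the claim to showing that $R'\cap ST\subseteq e_{2n}$.

Let $aR'c$ and $aSbTc$. Put
\[
v_0=a,\qquad v_{2i-1}=d_i(a,b,c),\qquad v_{2i}=d_i(a,c,c).
\]
The steps of this path belong alternately to $S$ and $T$, and $aRv_j$ for every $j$. Induction on $j$ gives $a\rl{e_j}v_j$. Finally, $v_{2n}\rl{\widehat{R'}}c$ by Lemma~\ref{LemInterval}, so $a\rl{e_{2n}}c$.
\end{proof}

None of the identities $e_{2n}=e_{2n+1}$ holds in all lattices, as Theorem~\ref{ThmUnbounded} will show.

\section{Non-modular quasiorder lattices}\label{SecExamples}

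\subsection{Lifting operations to the rational line}

Let $C$ be a non-empty countable set. Choose a map $\chi\colon\mathbb Q\to C$ all of whose fibres are dense, and call $\chi(x)$ the \emph{colour} of $x$. We apply $\chi$ to tuples coordinatewise, and give $\mathbb Q^N$ the product order.

\begin{lemma}\label{LemLift}
Let $l,h\colon\mathbb Q^N\to\mathbb Q$ be monotone maps with $l\leqslant h$. Let $f\colon C^N\to C$ satisfy $f(\chi(\vec x))=\chi(l(\vec x))$ whenever $l(\vec x)=h(\vec x)$. Then there is a monotone map $g\colon\mathbb Q^N\to\mathbb Q$ with
\[
l\leqslant g\leqslant h,\qquad\chi(g(\vec x))=f(\chi(\vec x))\quad\text{for all }\vec x.
\]
\end{lemma}

\begin{proof}
Where $l=h$, let $g$ take their common value. Enumerate the other tuples as $\vec x_1,\vec x_2,\ldots$. We define $g$ on them successively, keeping it strictly monotone on these tuples and strictly between $l$ and $h$.

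At stage $k$, we need a value above $l(\vec x_k)$ and above each $g(\vec x_i)$ with $i<k$ and $\vec x_i<\vec x_k$. It must also lie below $h(\vec x_k)$ and below each $g(\vec x_j)$ with $j<k$ and $\vec x_k<\vec x_j$. There are finitely many bounds. Each lower bound is less than each upper bound, because
\begin{gather*}
l(\vec x_k)<h(\vec x_k),\qquad g(\vec x_i)<g(\vec x_j),\\
g(\vec x_i)<h(\vec x_i)\leqslant h(\vec x_k),\qquad
l(\vec x_k)\leqslant l(\vec x_j)<g(\vec x_j).
\end{gather*}
The admissible values thus form a non-empty open interval. Choose one of colour $f(\chi(\vec x_k))$.

It remains to check monotonicity for $\vec x\leqslant\vec y$ when $l=h$ at one of these tuples. If this happens at $\vec x$, then $g(\vec x)=l(\vec x)\leqslant l(\vec y)\leqslant g(\vec y)$. If it happens at $\vec y$, use $h$ instead.
\end{proof}

\subsection{The counterexample}

Recall that a variety is \emph{$k$-distributive} if it has J\'onsson terms $j_0,\ldots,j_k$. These satisfy $j_0(x,y,z)=x$, $j_k(x,y,z)=z$ and $j_i(x,y,x)=x$, together with $j_i(x,x,z)=j_{i+1}(x,x,z)$ for even $i$ and $j_i(x,z,z)=j_{i+1}(x,z,z)$ for odd $i$.

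\begin{theorem}\label{ThmExample}
There is a countable idempotent algebra $A$ of finite signature which generates a $4$-distributive variety with a $5$-ary near-unanimity term, and for which $\Quo A$ is not modular.
\end{theorem}

\begin{proof}
Take $C=\{0,1\}$. Apply Lemma~\ref{LemLift} with $N=5$, letting $l$ and $h$ be the second smallest and second largest entries, counted with multiplicity, and $f$ the majority vote. If $l=h$, at least three entries have this common value, so the hypothesis of the lemma holds. We obtain a monotone operation $t$. It is a near-unanimity operation because it lies between $l$ and $h$.

Apply the lemma again with $N=3$, taking
\[
l(x,y,z)=\min\{x,z\},\qquad h(x,y,z)=\max\{x,z\},\qquad
f(\xi,\eta,\zeta)=\begin{cases}\zeta,&\xi=\eta,\\ \xi,&\xi\ne\eta.\end{cases}
\]
The hypothesis holds since $f(\xi,\eta,\xi)=\xi$. We obtain a monotone operation $j_2$ satisfying $j_2(x,y,x)=x$. Writing $\mu$ for the median of $x,y,z$, define
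\[
j_1(x,y,z)=j_2(x,\mu,\mu),\qquad j_3(x,y,z)=j_2(\mu,\mu,z).
\]
Both operations are monotone and take the value $x$ when $x=z$. They also satisfy
\begin{gather*}
j_1(x,x,z)=x,\qquad j_1(x,z,z)=j_2(x,z,z),\\
j_2(x,x,z)=j_3(x,x,z),\qquad j_3(x,z,z)=z.
\end{gather*}
Thus $A=(\mathbb Q;t,j_1,j_2,j_3)$ generates a $4$-distributive variety, and $\leqslant$ and $\geqslant$ are quasiorders of $A$.

Since $f(\xi,\eta,\eta)=\xi$ and $f(\eta,\eta,\zeta)=\zeta$, the colour of $j_1(x,y,z)$ is that of $x$, and the colour of $j_3(x,y,z)$ is that of $z$. For all four operations, therefore, the colour of the output depends only on the colours of the inputs. Hence $\theta=\ker\chi$ is a congruence.

Let $R$ be the order $\leqslant$, and put $E=\theta\cap R$. Then $E<R$, and $R\wedge R^\circ$ is the diagonal. For any $a,c\in\mathbb Q$ there is an element $b\geqslant a,c$ with the colour of $a$, so $aEbR^\circ c$. Consequently
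\[
R\wedge(E\vee R^\circ)=R\ne E=E\vee(R\wedge R^\circ).\qedhere
\]
\end{proof}

\begin{remark}\label{RemUnions}
Lipparini \cite{Lip18} showed that a variety is congruence distributive if and only if, for some $k$, it satisfies $\Theta\cap\sigma^2\subseteq(\Theta\cap\sigma)^k$ for all tolerances $\Theta$ and all unions $\sigma$ of semicongruences. He asked whether $\Theta$ may also be allowed to be a union of semicongruences. It may not, even if $\Theta$ is a single partial order. In the algebra above, take $\Theta=R$ and $\sigma=E\cup R^\circ$. Then $\Theta\cap\sigma^2=R$, whereas $(\Theta\cap\sigma)^k=E$ for all $k\geqslant1$.
\end{remark}

\subsection{Unbounded ranks}

Iterating the lifting delays the sequence \eqref{EqSequence} by one step each time.

\begin{theorem}\label{ThmUnbounded}
For every $m\geqslant1$ there is a variety with a near-unanimity term of arity $2^{m+1}+1$ whose quasiorder rank is at least $m+2$.
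\end{theorem}

\begin{proof}
Put $N=2^{m+1}+1$. Say that an $N$-ary operation \emph{tolerates $s$ exceptions} if it returns $x$ whenever all but at most $s$ of its arguments equal $x$. We construct countable algebras $A_0,\ldots,A_m$, each with one $N$-ary operation. The operation of $A_i$ will tolerate $2^{m-i}$ exceptions, and $\Quo A_i$ will contain a triple for which $e_{i+1}\ne e_{i+2}$. The algebra $A_m$ then generates the required variety.

Let $A_0$ be $\{0,1\}$ with the majority vote. Taking $R$ and $T$ to be the full relation and $S$ the diagonal gives $e_1\ne e_2$.

Suppose $A_i$ has been constructed, with its triple $R,S,T$, and put $s=2^{m-i-1}$. Apply Lemma~\ref{LemLift} to the operation of $C=A_i$, with $l$ and $h$ the $(s+1)$st smallest and largest entries. If $l=h$, all but at most $2s$ entries have this value, so the hypothesis holds. We obtain an ordered algebra $A_{i+1}$ on $\mathbb Q$, whose operation tolerates $s$ exceptions, and a surjective homomorphism $\chi\colon A_{i+1}\to A_i$.

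For $Q\in\Quo A_i$, let $Q^\chi$ be its inverse image, and put $Q^+=Q^\chi\cap{\leqslant}$ and $Q^-=Q^\chi\cap{\geqslant}$. The fibres of $\chi$ are unbounded above. Hence $Q\mapsto Q^+$ is injective, and the composite $Q_1^+Q_2^-$ contains both $Q_1^\chi$ and $Q_2^\chi$. It follows that
\[
Q_1^+\vee Q_2^-=Q_1^+\vee Q_2^\chi=(Q_1\vee Q_2)^\chi,
\qquad
Q_1^+\wedge Q_2^\chi=(Q_1\wedge Q_2)^+.
\]
Let $e'_j$ be the sequence \eqref{EqSequence} for the triple $(R^+,T^-,S^\chi)$. Then $e'_1$ is the diagonal and $e'_2=(R\wedge S)^+$. The displayed formulae give $e'_{j+1}=(e_j)^+$ for all $j\geqslant1$, by induction. Thus $e'_{i+2}\ne e'_{i+3}$.
\end{proof}

Each of these varieties is congruence distributive, and so has finite rank by Theorem~\ref{ThmRank}. Their quasiorder lattices therefore generate infinitely many distinct varieties of lattices.

\section{The convexity theorem}\label{SecConvexity}

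We now show that a non-convex congruence class, as in Theorem~\ref{ThmExample}, is the only possible obstruction to \eqref{EqGM}.

\begin{theorem}[Convexity theorem]\label{ThmConvexity}
A variety is quasiorder modular if and only if it is congruence modular and convex. It is quasiorder distributive if and only if it is congruence distributive and convex.
\end{theorem}

We first express convexity by terms. We then pass from convexity of congruences to a one-sided version for quasiorders, and deduce the modular law at the end of the section.

\subsection{Terms for convexity}

\begin{lemma}\label{LemTerms}
A convex variety $V$ has ternary terms $u_0,\ldots,u_k$, with $u_0(x,y,z)=x$ and $u_k(x,y,z)=y$, such that for each $l<k$ one of the following holds:
\begin{enumerate}
\item $V$ satisfies $u_l(x,y,x)=u_{l+1}(x,y,x)$;
\item $u_l(a,c,b)=u_{l+1}(a,c,b)$ whenever $a\leqslant c\leqslant b$ in an ordered algebra of $V$.
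\end{enumerate}
\end{lemma}

\begin{proof}
In $F=F_V(x,y,z)$, let $Q$ be the quasiorder generated by $(x,y)$ and $(y,z)$, and let $\theta$ be the congruence generated by $(x,z)$. Convexity, applied to the ordered algebra $F/\widehat Q$, gives $(x,y)\in\theta\vee\widehat Q$. Choose a path $u_0,\ldots,u_k$ from $x$ to $y$ with steps in $\theta\cup\widehat Q$. A step in $\theta$ gives (1). A step in $\widehat Q$ gives (2), because evaluation at an increasing triple sends $Q$ into the order.
\end{proof}

\subsection{One-sided convexity}

The following proof uses two interleaved chains obtained by iterating a polynomial. Such chains occur as the \emph{boxes} of \cite{KKMM18}. Here convexity is what allows us to cross from one chain to the other.

\begin{lemma}\label{LemCrossing}
Let $(A,\leqslant)$ be an ordered algebra in a congruence modular variety $V$, and let $E$ be a quasiorder contained in $\leqslant$. Suppose $a\leqslant c\leqslant b$ and $aEb$. If $V$ is convex, or if $a$ and $c$ generate a finite subalgebra, then $aEc$.
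\end{lemma}

\begin{proof}
Choose terms satisfying \eqref{EqGumm}, and define
\[
q_0(w)=a,\qquad q_i(w)=d_i(a,w,w),\qquad r_i(w)=d_i(a,b,w)
\qquad(1\leqslant i\leqslant n).
\]
For $a\leqslant w\leqslant c$ and $1\leqslant i\leqslant n$, Lemma~\ref{LemInterval} and \eqref{EqGumm} give
\begin{equation}\label{EqPolynomials}
a\leqslant q_i(w)\leqslant r_i(w)\leqslant w,\qquad
q_{i-1}(w)=d_i(a,a,w)\rl Er_i(w),\qquad q_n(w)=w.
\end{equation}
Let $G$ be the monoid of maps generated by $q_1,\ldots,q_n$. Each $g\in G$ is a polynomial satisfying $a\leqslant g(w)\leqslant w$ for $a\leqslant w\leqslant c$.

We prove, by downward induction on $i$, that $q_i(g(c))\rl Ec$ for some $g\in G$. For $i=n$, take the identity map. The case $i=0$ is the assertion of the lemma.

Suppose $q_i(g(c))\rl Ec$, with $i\geqslant1$. Put $q=q_i\circ g$ and
\[
y_j=q^j(c),\qquad x_j=r_i(g(y_j))\qquad(j\geqslant0).
\]
Polynomials preserve $E$, and $y_1\rl Ey_0=c$. Together with \eqref{EqPolynomials}, this gives
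\begin{equation}\label{EqInterleaved}
y_{j+1}\rl Ey_j,\qquad x_{j+1}\rl Ex_j,\qquad y_{j+1}\leqslant x_j\leqslant y_j.
\end{equation}
It suffices to find $K$ with $x_K\rl Ec$. For then
\[
q_{i-1}\bigl(g(q^K(c))\bigr)\rl Er_i(g(y_K))=x_K\rl Ec,
\]
and $g\circ q^K\in G$ serves for the index $i-1$.

If $a,c$ generate a finite subalgebra, the decreasing sequence $(y_j)$ lies in it. Hence $y_{K+1}=y_K$ for some $K$, and \eqref{EqInterleaved} gives $x_K=y_K\rl Ec$.

If $V$ is convex, take the terms of Lemma~\ref{LemTerms}. For $j\geqslant1$, the triple $\tau_j=(x_j,y_j,x_{j-1})$ is increasing. We claim that
\[
u_l(\tau_j)\rl Eu_{l+1}(\tau_{j-1})\qquad(l<k,\ j\geqslant2).
\]
In case (2) of that lemma, $u_l(\tau_j)=u_{l+1}(\tau_j)$, and $\tau_j$ is coordinatewise $E$-related to $\tau_{j-1}$. In case (1),
\[
u_l(\tau_j)\rl Eu_l(x_{j-1},y_{j-1},x_{j-1})
=u_{l+1}(x_{j-1},y_{j-1},x_{j-1})\rl Eu_{l+1}(\tau_{j-1}).
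\]
Consequently $x_{k+1}=u_0(\tau_{k+1})\rl Eu_k(\tau_1)=y_1\rl Ec$, as required.
\end{proof}

\begin{lemma}\label{LemOpposite}
Let $A$ belong to a convex congruence modular variety. If $E\leqslant R$ in $\Quo A$, then
\[
R\wedge(E\vee R^\circ)=E\vee\widehat R.
\]
\end{lemma}

\begin{proof}
Replacing $E$ by $E\vee\widehat R$ changes neither side. We may therefore pass to $A/\widehat R$ and assume that $R$ is a partial order. Lemma~\ref{LemCrossing} says that $R\cap ER^\circ\subseteq E$. Now apply \eqref{EqTwoSteps}. The reverse inclusion is clear.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{ThmConvexity}]
\emph{Necessity.}
Congruence lattices are sublattices of quasiorder lattices, so only convexity needs proof. Let $R$ be a compatible partial order and $\theta$ a congruence, and put $E=R\wedge\theta$. The modular law gives $R\wedge(E\vee R^\circ)=E$. If $aRcRb$ and $a\rl\theta b$, then $(a,c)$ belongs to the left side. Thus $a\rl\theta c$.

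\emph{Reduction to a partial order.}
Now let $A$ belong to a convex congruence modular variety. To prove the modular law, it suffices to show that
\begin{equation}\label{EqPentagon}
R\wedge S\leqslant E\leqslant R\leqslant E\vee S
\end{equation}
implies $R=E$. By Lemma~\ref{LemSymmetric}, the congruence $\eta=\widehat R$ is contained in $E$. Theorem~\ref{ThmIntersection} gives
\[
R\wedge(S\vee\eta)=(R\cap\eta S\eta)^*
=\bigl(\eta(R\cap S)\eta\bigr)^*\leqslant E.
\]
Thus \eqref{EqPentagon} remains true with $S\vee\eta$ in place of $S$. Passing to $A/\eta$, we may assume that $R$ is a partial order.

\emph{An auxiliary congruence.}
Put $P=R\vee S^\circ$ and $\psi=\widehat P$. Since $E\leqslant P$ and $S\leqslant P^\circ$, Lemma~\ref{LemOpposite} gives
\begin{equation}\label{EqPsiJoin}
R\leqslant P\wedge(E\vee P^\circ)=E\vee\psi.
\end{equation}
The same lemma gives $R\wedge\bigl((R\wedge S)\vee R^\circ\bigr)=R\wedge S$. Apply Lemma~\ref{LemSD} to $R$, $S$ and $(R\wedge S)\vee R^\circ$ to obtain $R\wedge(R^\circ\vee S)=R\wedge S$. As $\psi\leqslant P^\circ=R^\circ\vee S$, it follows that
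\begin{equation}\label{EqPsiMeet}
R\wedge\psi\leqslant E.
\end{equation}

\emph{The modular law.}
By \eqref{EqTwoSteps} and \eqref{EqPsiJoin}, it remains to prove $aEv$ whenever $aRv$ and $a\rl Eu\rl\psi v$. Since $aRu$ and $aRv$, the steps
\[
d_i(u,u,v)\rl{R^\circ}d_i(u,a,v)\rl Rd_i(u,v,v)
\qquad(1\leqslant i\leqslant n)
\]
form a path from $u$ to $p(u,v,v)$. The path lies in the $\psi$-class of $u$, so its $R$-steps belong to $E$ by \eqref{EqPsiMeet}. Moreover, $p(u,v,v)\rl{R^\circ}p(a,a,v)=v$. Hence $(a,v)\in R\wedge(E\vee R^\circ)$, and this relation equals $E$ by Lemma~\ref{LemOpposite}. Thus $\Quo A$ is modular.

\emph{Distributivity.}
If the variety is also congruence distributive, Lemma~\ref{LemSD} excludes the diamond $M_3$ from $\Quo A$. A modular lattice with no such sublattice is distributive.
\end{proof}

\section{Special classes of convex varieties}\label{SecSpecial}

\subsection{Finiteness conditions}

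The convexity theorem recovers the result of \cite{GM18} under a weaker hypothesis.

\begin{theorem}\label{ThmFinite}
If the two-generated algebras of a congruence modular variety are finite, then it is quasiorder modular. If it is also congruence distributive, then it is quasiorder distributive.
\end{theorem}

\begin{proof}
Let $\theta$ be a congruence of an ordered algebra in the variety. Lemma~\ref{LemCrossing}, with $E=\theta\cap{\leqslant}$, shows that its classes are convex. Apply Theorem~\ref{ThmConvexity}.
\end{proof}

\subsection{Short chains of terms}

\begin{theorem}\label{ThmShort}
A variety with directed Gumm terms $d_1,d_2,p$ is quasiorder modular. A variety is quasiorder distributive if it has directed J\'onsson terms $d_1,d_2$, if it has a $4$-ary near-unanimity term, or if it is $3$-distributive.
\end{theorem}

\begin{proof}
Let $x\leqslant y\leqslant z$ in an ordered algebra with terms $d_1,d_2,p$, and suppose $x\rl\theta z$ for a congruence $\theta$. By Lemma~\ref{LemInterval}, applied to $\leqslant$ and to $\geqslant$, we have $d_2(v,w,w)=w$ whenever $v,w$ are comparable. Put
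\[
y'=d_1(y,x,x)=d_2(y,y,x),\qquad x'=d_2(y,z,x).
\]
Then $y'\leqslant x'\leqslant d_2(y,z,y)=y$ and $x'\rl\theta d_2(y,x,x)=x$. The inequalities
\begin{gather*}
y=d_1(y,x,y)\leqslant d_1(y,x,z)\leqslant d_1(y,y,z)=y,\\
x'=d_2(y',x',x')\leqslant d_2(y',y,x')\leqslant d_2(x',y,x')=x'
\end{gather*}
are all equalities. The first line gives $y\rl\theta y'$. The second then gives
\[
x'=d_2(y',y,x')\rl\theta d_2(y,y,x)=y'.
\]
Thus $x\rl\theta y$, and the variety is convex. Theorem~\ref{ThmConvexity} proves the assertions about directed terms.

A $4$-ary near-unanimity term $t$ gives the directed J\'onsson terms $t(x,x,y,z)$ and $t(x,y,z,z)$. If $j_0,\ldots,j_3$ are J\'onsson terms, then $d_1=j_0$, $d_2=j_1$ and $p=j_2$ satisfy \eqref{EqGumm}. In both cases the variety is convex and congruence distributive.
\end{proof}

The $3$-distributive case was already known from \cite{Lip19}.

\subsection{Summary of the thresholds}

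The variety in Theorem~\ref{ThmExample} is idempotent, so its one-generated algebras are trivial. It also has the three directed J\'onsson terms
\[
t(x,x,x,y,z),\qquad t(x,x,y,z,z),\qquad t(x,y,z,z,z).
\]
This one variety therefore shows that all four bounds in Table~\ref{TabThresholds} are sharp.

\begin{table}[ht]
\centering
\small
\caption{Sharp thresholds for congruence distributive varieties. The middle column follows from Theorems~\ref{ThmFinite} and~\ref{ThmShort}, and the last from Theorem~\ref{ThmExample}.}
\label{TabThresholds}
\begin{tabular}{@{}lcc@{}}
\toprule
Hypothesis & Always quasiorder & Need not be\\
 & distributive & quasiorder modular\\
\midrule
A $k$-ary near-unanimity term & $k=4$ & $k=5$\\
$k$-distributivity & $k=3$ & $k=4$\\
Directed J\'onsson terms $d_1,\ldots,d_k$ & $k=2$ & $k=3$\\
All $k$-generated algebras are finite & $k=2$ & $k=1$\\
\bottomrule
\end{tabular}
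\end{table}

\end{document}
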